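\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\EFX}{\mathrm{EFX}}
\newcommand{\EFo}{\mathrm{EF}1}

\title{\bfseries Envy-Freeness up to Any Good with a Secretive Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many existence theorems in fair division do not need the preferences of every agent. Envy-free cake divisions, and allocations of indivisible goods that are envy-free up to one good ($\EFo$), can be prepared from the valuations of $n-1$ agents: whichever bundle the last, \emph{secretive} agent takes, the other bundles can be assigned fairly. We show that envy-freeness up to any good ($\EFX$) lacks this property, even under additive valuations.

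We determine exactly when the property holds. With $n$ agents and $m$ goods, a secretive $\EFX$ partition exists for all monotone valuations if $n=2$ or $m\le n+2$. For every other pair $(n,m)$, it fails to exist in some additive instance. The smallest such instance has three agents and six goods. Donating goods to charity does not cheaply repair the failure: $\Omega(n)$ goods may have to be left out, even when the valuations are additive and arbitrarily close to identical.

We also study approximations. For subadditive valuations, a partition that is secretively $\EFo$ and $\frac12$-$\EFX$ can be computed in polynomial time, and no factor above $0.755$ can be guaranteed. For additive valuations, no factor above $10/11$ can be guaranteed. These results concern the secretive strengthening of $\EFX$. They do not settle whether ordinary $\EFX$ allocations exist under additive valuations.
\end{abstract}

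\section{Introduction}

The field has long sought the strongest fairness guarantee that can always be met with indivisible items. Topological arguments have recently become a leading tool in this search. For example, Barman and Verma~\cite{BV25} use the Knaster--Kuratowski--Mazurkiewicz (KKM) theorem to combine an up-to-one-item envy guarantee with fractional Pareto efficiency for mixed manna. It is natural to ask whether such arguments can also reach envy-freeness up to any good ($\EFX$) \cite{CKM19}.

For additive valuations, $\EFX$ allocations are known to exist for three agents~\cite{CGM24} and, by very recent work, for four~\cite{Four26}. The general additive case is open. They need not exist for submodular valuations~\cite{AMM26} or for additive chores~\cite{HT26}.

Proofs based on the KKM theorem or Sperner's lemma often give more than existence. Woodall~\cite{Woo80} and Asada et al.~\cite{AFP18} showed that a cake can be cut into $n$ pieces, using only $n-1$ valuations, so that an envy-free assignment exists whichever piece the last agent takes. Arunachaleswaran, Barman, and Rathi~\cite{ABR19} obtained this \emph{secretive} guarantee for $\EFo$ allocations of indivisible goods, and Igarashi~\cite{Iga23} obtained it for connected bundles on a path.

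There are reasons to expect the same of $\EFX$. For two agents, cut-and-choose gives $\EFX$ without consulting the chooser~\cite{PR20}. For three agents, a single additive valuation guarantees existence, however complicated the other two monotone valuations are~\cite{AAC25}.

We show that the expectation is false already for three additive agents. Hence no proof of $\EFX$ existence can have a secretive conclusion, and no protocol can fix the bundles before consulting the last agent. This falls short of deciding the existence of ordinary $\EFX$ allocations, which we were not able to do.

\subsection{Our Results}

\begin{itemize}
\item {\bf Main Result.} Secretive $\EFX$ partitions are guaranteed to exist exactly when $n=2$ or $m\le n+2$ (Theorem~\ref{thm:main}). The positive part holds for all monotone valuations, and the negative part uses only additive ones. By comparison, ordinary $\EFX$ allocations exist for all monotone valuations when $m\le n+3$~\cite{Mah24}.

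\item For all $n\ge3$ and $m\ge n+3$, secretive $\alpha$-$\EFX$ fails for $\alpha>10/11$ under additive valuations, and for $\alpha\ge0.755$ under subadditive valuations (Theorem~\ref{thm:lower}). The latter bound is below the factor $2^{-1/3}\approx0.794$ that three subadditive agents can achieve without secrecy~\cite{AMM26}.

\item If goods may be donated, and no agent may envy the donated set, then more than $n/8$ goods may have to be donated (Theorem~\ref{thm:charity}). This holds for additive valuations within a factor $1\pm\varepsilon$ of a common one.

\item For subadditive valuations, a partition that is secretively $\EFo$ and $\frac12$-$\EFX$ can be found in polynomial time (Theorem~\ref{thm:half}). The same algorithm gives exact secretive $\EFX$ for additive agents who rank the goods in the same order (Corollary~\ref{cor:order}).
\end{itemize}

\subsection{Our Techniques}

{\bf A shared bundle.} In a secretive partition, every known agent must be content with at least two bundles. Our constructions use a few valuable goods to determine these bundles: each agent must be content with one private bundle and with one central bundle shared by all. Her private bundle is then bounded from above and from below in terms of the central one. Adding a single good to the central bundle can raise the lower bounds of several agents at once. We choose the supply of small goods to fall into the resulting gap. A Hadamard code makes the gap linear in $n$.

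\medskip\noindent
{\bf Backup trees.} Our positive results give each known agent a home bundle and a backup bundle, so that these pairs form a tree directed toward the unassigned bundle. The tree survives when an agent swaps her home for the unassigned bundle, and when a good is added to that bundle.

\subsection{Additional Related Work}

{\bf Secretive division.} The closest earlier work is \cite{ABR19}, which proves secretive $\EFo$ for monotone valuations. Theorem~\ref{thm:half} strengthens that guarantee. The matching conditions in Section~\ref{sec:prelim} are standard in this literature; see \cite{SHA16,AFP18}.

\medskip\noindent
{\bf $\EFX$ and its relaxations.} Without secrecy, $\frac12$-$\EFX$ for subadditive valuations is due to \cite{PR20}, and it was combined with $\EFo$ in polynomial time in \cite{CCLW19}. Our algorithm uses two earlier ideas: goods are added to an unenvied bundle~\cite{LMMS04}, and the removed good is itself required to be unenvied~\cite{BBKN18}. Existence of $\EFX$ with $n+2$ goods was shown in \cite{AMN20}. $\EFX$ with an unenvied set of fewer than $n$ donated goods is due to \cite{CKMS21}.

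\section{Preliminaries}\label{sec:prelim}

{\bf Instances.} There are $n\ge2$ agents and a set $M$ of $m$ indivisible goods. Agents $1,\dots,n-1$ are \emph{known}, and agent $n$ is \emph{secretive}. An instance specifies a valuation $v_i:2^M\to\mathbb R_{\ge0}$ for each known agent $i$. All valuations are monotone and satisfy $v_i(\emptyset)=0$. A valuation is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(\{g\})$ for all $S$. It is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. We write $S+g$ and $S-g$ for adding and deleting a good, and we abbreviate, for example, $v_i(\{c,p\})$ to $v_i(cp)$.

\medskip\noindent
{\bf Fairness.} Let $(B_1,\dots,B_n)$ be pairwise disjoint, possibly empty, bundles, and let $\alpha\in(0,1]$. Agent $i$ \emph{$\alpha$-accepts} $B_j$ if
\[
v_i(B_j)\ \ge\ \alpha\, v_i(B_k-g)\qquad\text{for all }k\ne j\text{ and all }g\in B_k .
\]
An assignment of the bundles is \emph{$\alpha$-$\EFX$} if each agent $\alpha$-accepts her bundle. We omit $\alpha$ when it equals $1$ or is clear from context. An assignment is $\EFo$ if, for each agent $i$ and each nonempty bundle $B$ other than her own, there is a good $g\in B$ such that she values her own bundle at least $v_i(B-g)$.

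\begin{definition}[Secretive $\EFX$]
A bundle $B_j$ is \emph{blocked} if the other $n-1$ bundles cannot be assigned bijectively to the known agents so that each of them $\alpha$-accepts her bundle. A partition $(B_1,\dots,B_n)$ of $M$ is \emph{secretive $\alpha$-$\EFX$} if no bundle is blocked.
\end{definition}

Given such a partition, the secretive agent takes her favorite bundle, and the result can be completed to an $\alpha$-$\EFX$ allocation. Note that every known agent must accept at least two bundles, since a bundle that is her only acceptable one is blocked. Also, every bundle must be accepted by some known agent.

\medskip\noindent
{\bf Backup trees.} Give the known agents distinct \emph{home} bundles, and call the remaining bundle the \emph{spare}. Give each known agent a \emph{backup} bundle different from her home, and draw an arc from her home to her backup. These arcs form a \emph{backup tree} if, starting from any bundle, they lead to the spare.

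\begin{lemma}\label{lem:tree}
Given a backup tree and any bundle $B_j$, the other bundles can be assigned bijectively to the known agents so that each receives her home or her backup.
\end{lemma}
\begin{proof}
Follow the path from $B_j$ to the spare. Each agent whose home lies on this path receives her backup, which is the next bundle on the path. Every other agent receives her home.
\end{proof}

\section{Main Result: The Threshold for Secretive $\EFX$}

\begin{theorem}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $n=2$ or $m\le n+2$, then every instance with monotone valuations has a secretive $\EFX$ partition.
\item[(ii)] If $n\ge3$ and $m\ge n+3$, then some instance with additive valuations has no secretive $\EFX$ partition.
\end{enumerate}
\end{theorem}

\paragraph{Proof Structure.}
Section~\ref{sec:lower} proves part (ii) in a quantitative form. It first lists inequalities on six goods that rule out a secretive partition for three agents (Lemma~\ref{lem:core}). It then realizes these inequalities and extends them to all larger $n$ and $m$ (Theorem~\ref{thm:lower}). Section~\ref{sec:few} proves part (i) by constructing a backup tree.

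\section{Non-Existence}\label{sec:lower}

\subsection{Three Agents and Six Goods}

Let $M_0=\{c,\ell_1,\ell_2,p,q,q'\}$. The goods $q$ and $q'$ are interchangeable in all valuations below. The additive instance is
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
 & c&\ell_1&\ell_2&p&q&q'\\\hline
v_1&6&9&0&4&2&2\\
v_2&6&0&9&0&4&4
\end{array}
\end{equation}
The proof uses only monotonicity and the following inequalities:
\begin{gather}
v_i(M_0\setminus\{c,\ell_i\})<\alpha\,v_i(\ell_i)\quad\text{for }i=1,2,\tag{C0}\\
v_1(cq)<\alpha\,v_1(\ell_1),\qquad v_1(\ell_1)<\alpha\,v_1(cp),\qquad v_1(cp)<\alpha\,v_1(\ell_1q),\tag{C1}\\
v_2(cp)<\alpha\,v_2(\ell_2),\qquad v_2(\ell_2p)<\alpha\,v_2(cq),\qquad v_2(cq)<\alpha\,v_2(\ell_2q).\tag{C2}
\end{gather}
Call $p$ the \emph{trigger} of agent $1$, and call $q$ and $q'$ the triggers of agent $2$. By the middle inequalities of (C1) and (C2), agent $i$ values $c$ together with one of her triggers above $\ell_i$.

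\begin{lemma}\label{lem:core}
If $v_1$ and $v_2$ satisfy (C0)--(C2), then every partition of $M_0$ into three bundles has a blocked bundle that contains at least two goods.
\end{lemma}
\begin{proof}
Suppose that in some partition no bundle with two or more goods is blocked. Call agent $i$ \emph{exposed} if some bundle, after the deletion of one good, is worth at least $v_i(\ell_i)$ to her. By (C0), an exposed agent $i$ accepts only bundles that contain $c$ or $\ell_i$.

We first show that $c$, $\ell_1$, and $\ell_2$ lie in three different bundles. If a bundle $B$ contains both $c$ and $\ell_i$, then agent $i$ is exposed and accepts no bundle other than $B$. So $B$ is blocked. If $B$ contains $\ell_1$ and $\ell_2$ but not $c$, then both agents are exposed. When $B$ is taken, both need the bundle containing $c$, so $B$ is again blocked.

We can therefore write the bundles as $T+c$, $L_1+\ell_1$, and $L_2+\ell_2$, where $(T,L_1,L_2)$ partitions $\{p,q,q'\}$. Two constraints follow.
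\begin{enumerate}
\item[(R1)] Suppose $L_i\ne\emptyset$. Then agent $i$ is exposed. When $L_i+\ell_i$ is taken, she must receive $T+c$. Hence $v_i(T+c)\ge\alpha\,v_i(L_i-g+\ell_i)$ for every $g\in L_i$.
\item[(R2)] Suppose $|T|\ge2$ and $T$ contains a trigger $t$ of agent $i$. Deleting another good of $T$ shows that she is exposed. When $T+c$ is taken, she must receive $L_i+\ell_i$. Hence $v_i(L_i+\ell_i)\ge\alpha\,v_i(ct)$.
\end{enumerate}
Up to exchanging $q$ and $q'$, there are five cases.

\smallskip\noindent
{\it Case 1: $T=\emptyset$.} Some $L_i$ is nonempty, so (R1) gives $v_i(c)\ge\alpha\,v_i(\ell_i)$. This contradicts the first inequality of (C1) if $i=1$, and of (C2) if $i=2$.

\smallskip\noindent
{\it Case 2: $T=\{p\}$.} Since $v_2(cp)<\alpha\,v_2(\ell_2)$, (R1) forces $L_2=\emptyset$. Thus $L_1=\{q,q'\}$, and (R1) gives $v_1(cp)\ge\alpha\,v_1(\ell_1q)$. This contradicts (C1).

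\smallskip\noindent
{\it Case 3: $T=\{q\}$.} Since $v_1(cq)<\alpha\,v_1(\ell_1)$, (R1) forces $L_1=\emptyset$. Thus $L_2=\{p,q'\}$, and (R1) gives $v_2(cq)\ge\alpha\,v_2(\ell_2q')$. This contradicts (C2).

\smallskip\noindent
{\it Case 4: $T=\{p,q\}$.} Only $q'$ remains, so $L_1$ or $L_2$ is empty. By (R2), either $v_1(\ell_1)\ge\alpha\,v_1(cp)$ or $v_2(\ell_2)\ge\alpha\,v_2(cq)$. These contradict (C1) and (C2), respectively.

\smallskip\noindent
{\it Case 5: $T\supseteq\{q,q'\}$.} Here $L_2\subseteq\{p\}$, so (R2) gives $v_2(\ell_2p)\ge\alpha\,v_2(cq)$. This contradicts (C2).
\end{proof}

\subsection{More Agents, More Goods, and Approximation}

Let $\rho\approx1.3247$ be the real root of $\rho^3=\rho+1$. Then $1/\rho\approx0.7549$.

\begin{theorem}\label{thm:lower}
Let $n\ge3$ and $m\ge n+3$. In each of the following settings, there is an instance in which every partition has a blocked bundle with at least two goods:
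\begin{enumerate}
\item[(a)] additive valuations and $10/11<\alpha\le1$;
\item[(b)] subadditive valuations and $1/\rho<\alpha\le1$;
\item[(c)] monotone valuations and $0<\alpha\le1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first realize (C0)--(C2) on $M_0$. For (a), use the valuations in \eqref{eq:table}. The inequalities read
\[
8<9\alpha;\qquad 8<9\alpha,\quad 9<10\alpha,\quad 10<11\alpha;\qquad 6<9\alpha,\quad 9<10\alpha,\quad 10<13\alpha .
\]
All of them hold when $\alpha>10/11$.

For (b) and (c), fix $\lambda>1$. For nonempty $S$, let $v_i(S)$ be the largest applicable value among
\[
\begin{array}{ll}
1&\text{always},\\
\lambda&\text{if $S$ contains $\ell_i$},\\
\lambda^2&\text{if $S$ contains $c$ and a trigger of agent $i$},\\
\lambda^3&\text{if $S$ contains $\ell_i$ and one of $q,q'$}.
\end{array}
\]
These valuations are monotone, and each inequality in (C0)--(C2) reduces to $1<\alpha\lambda$. Taking $\lambda>1/\alpha$ gives the valuations for (c).

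For (b), take $\lambda=\rho$. To check subadditivity, let $S$ and $T$ be nonempty. The rule that determines $v_i(S\cup T)$ is witnessed by at most two goods. If they lie in the same one of $S,T$, then $v_i(S\cup T)\le\max\{v_i(S),v_i(T)\}$. Otherwise the required inequality follows from $\rho^2\le1+1$ or from $\rho^3=\rho+1$.

We now extend the instance. Add goods $y_3,\dots,y_{n-1}$ and $m-n-3$ further goods that nobody values. Agents $1$ and $2$ value a set $S$ at $v_i(S\cap M_0)$. For $3\le k\le n-1$, agent $k$ is additive, values $y_k$ at $1$, and values every other good at $0$. The valuations stay in their respective classes.

Consider any partition into $n$ bundles. If the bundle containing some $y_k$ has a second good, then agent $k$ accepts only that bundle, which is therefore blocked. Otherwise the goods $y_k$ form $n-3$ singletons, and $M_0$ is divided among the other three bundles.

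Each of agents $1$ and $2$ has positive value for at least four individual goods of $M_0$. Two of these share a bundle, so she does not accept any singleton $\{y_k\}$. Moreover, if she accepts one of the other three bundles, she also accepts its restriction in the induced partition of $M_0$. Hence the bundle provided by Lemma~\ref{lem:core} is blocked in the full partition.
\end{proof}

Part (a) with $\alpha=1$ proves Theorem~\ref{thm:main}(ii). The size of the blocked bundle yields a stronger conclusion: the partition fails even if we may choose the last agent's bundle after learning her valuation.

\begin{corollary}
In the instances of Theorem~\ref{thm:lower}, for every partition there is an additive valuation of agent $n$ under which no assignment of those bundles is $\alpha$-$\EFX$.
\end{corollary}
\begin{proof}
Let $B$ be a blocked bundle with $|B|\ge2$. Let agent $n$ value each good of $B$ at $1$ and all other goods at $0$. She accepts only $B$.
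\end{proof}

\section{Existence with Two Agents or Few Goods}\label{sec:few}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Plaut and Roughgarden~\cite{PR20} showed that every monotone valuation admits a partition into two bundles, both of which it accepts. This settles $n=2$. If $m\le n$, put each good in a bundle of its own. Then every agent accepts every bundle.

Now let $m\in\{n+1,n+2\}$. In the order $1,\dots,n-1$, each known agent $i$ picks a remaining good $s_i$ of highest singleton value to her. Let $R$ be the set of the two or three goods left over. Then $v_i(s_i)\ge v_i(g)$ for every $g\in R$.

\smallskip\noindent
{\it Case I: $v_i(s_i)\ge v_i(R-g)$ for all known agents $i$ and all $g\in R$.} Use the bundles $\{s_1\},\dots,\{s_{n-1}\},R$. Agent $i$ accepts $\{s_i\}$ by assumption. She accepts $R$ because all other bundles are singletons. Take $\{s_i\}$ as her home and $R$ as her backup, and apply Lemma~\ref{lem:tree}.

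\smallskip\noindent
{\it Case II: otherwise.} Then $|R|=3$, and there are an agent $i_0$ and a pair $T\subset R$ with $v_{i_0}(T)>v_{i_0}(s_{i_0})$. Write $R=T+r$.

For $t=0,1,\dots$, if some known agent strictly prefers $s_{i_t}$ to her own pick, let $i_{t+1}$ be such an agent. She must have picked after $i_t$. So the sequence ends at an agent $i_k$ whose pick no known agent strictly prefers to her own. Use the $n$ bundles
\[
T,\qquad U=\{s_{i_k},r\},\qquad\text{and}\qquad \{s_i\}\ \text{ for } i\ne i_k .
\]

Put $\theta_i=\max_{g\in T\cup U}v_i(g)$. Only $T$ and $U$ have more than one good, and each has exactly two. So agent $i$ accepts every bundle worth at least $\theta_i$ to her. The choice of $i_k$ gives $v_i(s_i)\ge\theta_i$ for every $i$. Let the home of agent $i$ be the bundle containing $s_i$. She accepts it, and the spare is $T$.

Let the backup of $i_0$ be $T$. For $0\le t<k$, let the backup of $i_{t+1}$ be $\{s_{i_t}\}$. Each of these agents prefers her backup to her pick, so she accepts it. These arcs form a path from $U$ to $T$.

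For every other agent $i$, let the backup be whichever of $T$ and $U$ contains a good attaining $\theta_i$. She accepts it by monotonicity, and it differs from her home, which is a singleton. All arcs lead to $T$, so Lemma~\ref{lem:tree} applies.
\end{proof}

\section{Linear Charity Is Necessary}\label{sec:charity}

A \emph{secretive $\EFX$ partition with charity} consists of disjoint bundles $B_1,\dots,B_n$ and the pool $P$ of the remaining goods, subject to the following condition. Whichever bundle is taken, the others can be assigned bijectively to the known agents so that each accepts her bundle and values it at least as much as $P$. The last requirement is the usual one for charity~\cite{CKMS21}.

\begin{theorem}\label{thm:charity}
Let $n\ge8$ and $0<\varepsilon<1$, and let $r$ be the largest power of two with $r\le n$. There is an additive instance with fewer than $2n$ goods in which every secretive $\EFX$ partition with charity has $|P|\ge r/4>n/8$. Moreover, there are weights $w(g)>0$ such that $(1-\varepsilon)w(g)\le v_i(g)\le(1+\varepsilon)w(g)$ for all known agents $i$ and all goods $g$.
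\end{theorem}
\begin{proof}
Write $r=2^t$ and $s=3r/4+1$. Since $r\ge8$, we have $s\le r-1$. There are $n$ \emph{large} goods $c,\ell_1,\dots,\ell_{n-1}$ and $s$ \emph{small} goods.

Label the small goods by distinct nonzero vectors of $\mathbb F_2^t$. Label $r-1$ of the known agents by all the nonzero vectors of $\mathbb F_2^t$, and label any other known agents by the zero vector. An agent \emph{likes} a small good if their labels have inner product $1$. Each small good is liked by exactly $r/2$ agents. Two distinct nonzero vectors over $\mathbb F_2$ are linearly independent. So, for any two small goods, exactly $3r/4$ agents like at least one of them.

Choose $a\ge2/\varepsilon$, put $D=(a+2)s+1$, and choose $H\ge\max\{2D,D/\varepsilon\}$. Note that $a>2$. Agent $i$ values a small good at $a+2$ if she likes it, and at $a$ otherwise. Her values for the large goods are
\[
v_i(c)=H,\qquad v_i(\ell_i)=H+a+1,\qquad v_i(\ell_k)=H-D\quad\text{for }k\ne i .
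\]
The weights $w=a$ on small goods and $w=H$ on large goods satisfy the stated bounds. All small goods together are worth at most $D-1$, which is less than the value of any large good.

Fix a secretive $\EFX$ partition with charity. Suppose that some bundle $B$ has no large good. Then either the pool contains a large good, or another bundle contains two. In both cases no known agent can be assigned $B$, which is impossible. So each bundle contains exactly one large good. Write the bundles as $T+c$ and $L_i+\ell_i$ for $i\le n-1$. For $k\ne i$, agent $i$ values $L_k+\ell_k$ at most $H-1$.

Suppose first that $T=\emptyset$. If some $L_i$ were nonempty, agent $i$ would accept only $L_i+\ell_i$. So no small good is allocated, and $|P|=s\ge r/4$.

Suppose now that $T\ne\emptyset$. Deleting a small good from $T+c$ leaves value at least $H$. So agent $i$ accepts no bundle $L_k+\ell_k$ with $k\ne i$. She must therefore accept both $T+c$ and $L_i+\ell_i$, which gives
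\begin{align}
v_i(T)&\ge a+1+v_i(L_i-g)&&\text{for all }g\in L_i,\label{eq:up}\\
a+1+v_i(L_i)&\ge v_i(T-g)&&\text{for all }g\in T.\label{eq:down}
\end{align}

If $|T|\ge3$, then $v_i(T-g)\ge2a>a+1$, so \eqref{eq:down} forces every $L_i$ to be nonempty. This needs at least $n+2>s$ small goods.

If $|T|=2$, then \eqref{eq:down} forces $L_i\ne\emptyset$ for each of the $3r/4$ agents who like a good of $T$. This needs at least $2+3r/4>s$ small goods.

Hence $|T|=1$. By \eqref{eq:up}, the set $L_i$ can be nonempty only if agent $i$ likes the good in $T$. Even then $|L_i|\le1$, because $2a+1>a+2$. So at most $1+r/2$ small goods are allocated, and $|P|\ge s-1-r/2=r/4$.
\end{proof}

\section{The Backup Tree Algorithm}\label{sec:half}

\begin{theorem}\label{thm:half}
For monotone valuations, one can compute, in polynomial time with value queries, a partition into $n$ bundles with the following property. Each bundle $B$ with $|B|\ge2$ has a designated good $g_B\in B$. Whichever bundle the secretive agent takes, the others can be assigned so that the bundle $A_i$ of each known agent $i$ satisfies
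\begin{equation}\label{eq:strong}
v_i(A_i)\ \ge\ \max\{v_i(B-g_B),\,v_i(g_B)\}\qquad\text{for every bundle $B$ with }|B|\ge2 .
\end{equation}
In particular, the known agents are $\EFo$. If their valuations are subadditive, the partition is also secretive $\frac12$-$\EFX$.
\end{theorem}

If $m\le n$, it suffices to put each good in a bundle of its own. Otherwise we run the following algorithm. Throughout, $g_B$ denotes the good most recently added to $B$.

\begin{enumerate}
\item In turn, each known agent picks a remaining good of highest singleton value to her. This singleton is her home. The spare is empty and is the backup of every agent.
\item While an unallocated good remains, do the following.
\begin{enumerate}
\item While some known agent strictly prefers the spare to her home, make the spare her home. Her old home becomes both the new spare and her backup.
\item Add an unallocated good to the spare. Each known agent who now strictly prefers the spare to her backup makes the spare her backup.
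\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lem:inv}
The algorithm maintains the following invariants.
\begin{enumerate}
\item[(I1)] Each known agent values her home at least as much as each unallocated good.
\item[(I2)] Inequality \eqref{eq:strong} holds when $A_i$ is the home of agent $i$, and also when it is her backup.
\item[(I3)] The homes and backups form a backup tree.
\end{enumerate}
\end{lemma}
\begin{proof}
All three invariants hold after Step 1, where no bundle has two goods.

Consider a swap in Step 2(a), in which agent $i$ leaves home $X$ for the spare $Y$. No bundle changes its contents. Her home improves, and her new backup is her old home. So (I1) and (I2) are preserved. In the tree, the arc leaving $X$ is deleted and the arc from $Y$ to $X$ is added. From any bundle, the old arcs lead to $X$ or to $Y$. Hence the new arcs lead to the new spare $X$, which proves (I3).

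Next consider Step 2(b), in which a good $g$ is added to the spare $Y$. No home changes, so (I1) is preserved. Redirecting an arc to the spare preserves (I3). No agent's value for her home or her backup decreases. It therefore remains to check \eqref{eq:strong} for the bundle $Y+g$, whose designated good is $g$.

The home of agent $i$ is worth at least $v_i(Y)$, because Step 2(a) has ended. It is worth at least $v_i(g)$ by (I1). After the update, her backup is worth at least $v_i(Y+g)$. By monotonicity, this is at least $\max\{v_i(Y),v_i(g)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Between two executions of Step 2(b), the bundles are fixed, and each swap strictly improves one agent's home. So each agent swaps at most $n-1$ times in this period. The algorithm thus makes $O(n^2m)$ swaps in total and runs in polynomial time.

At termination, Lemmas~\ref{lem:tree} and~\ref{lem:inv} give \eqref{eq:strong} for every choice of the secretive agent. Deleting the only good of a singleton leaves value $0$, so $\EFo$ follows. If $v_i$ is subadditive and $|B|\ge2$, then every $g\in B$ satisfies
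\[
v_i(B-g)\ \le\ v_i(B)\ \le\ v_i(B-g_B)+v_i(g_B)\ \le\ 2\,v_i(A_i).\qedhere
\]
\end{proof}

The following corollary is the secretive form of a result of \cite{PR20}. Theorem~\ref{thm:charity} shows that its hypothesis cannot be replaced by closeness of the values.

\begin{corollary}\label{cor:order}
Suppose the known agents are additive, and the goods can be ordered so that every known agent's values are nonincreasing along the order. Then a secretive $\EFX$ partition can be computed in polynomial time.
\end{corollary}
\begin{proof}
Run the algorithm, allocating the goods in the common order in both steps. Then $g_B$ is a least valuable good of $B$ for every known agent. Hence $v_i(B-g)\le v_i(B-g_B)\le v_i(A_i)$ for all $g\in B$.
\end{proof}

\section{Conclusion and Future Work}

Secrecy separates $\EFX$ from $\EFo$ and from envy-free cake division. A secretive $\EFX$ partition is guaranteed only for two agents or for at most $n+2$ goods. The obstruction already occurs for additive valuations, and it persists under sublinear charity. Any proof that $\EFX$ allocations exist for additive valuations must therefore let the bundles depend on all $n$ valuations.

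The best secretive approximation factor lies in $[1/2,\,10/11]$ for additive valuations and in $[1/2,\,0.755]$ for subadditive ones. Closing either gap is open, as is whether $O(n)$ donated goods always suffice. Another question lies between our result and the additive $\EFX$ problem: does an $\EFX$ allocation exist when $n-1$ agents are additive and the last has an arbitrary, known, monotone valuation?

\end{document}
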